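\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathrm M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\rad}[1]{\mathrm{rad}_\Lambda^{#1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rk}{\mathrm{rk}}
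\newcommand{\QB}{Q_0^{\mathrm{Ba}}}
\newcommand{\linf}[1]{{}^{\infty}#1}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title{On the rank dichotomy for meta-torsion-free string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gupta, Kuber and Sardar states that a non-domestic string algebra is meta-torsion-free exactly when every graph map between its string modules has finite rank or lies in the stable radical. We give a short proof. Both properties amount to saying that every infinite interval of strings can be cut into two infinite intervals. The proof follows a substring along a factorization, and it disposes of band modules by means of a functor that vanishes on them. The bounds $\omega$ and $\omega+2$ for the stable rank of such an algebra are also recovered.
\end{abstract}

\maketitle

\section{Introduction}

The transfinite powers of the radical $\rad{}$ of the module category of a finite dimensional algebra $\Lambda$ measure how far a morphism can be factorized. They decrease to an ideal $\rad\infty$, the stable radical, and the ordinal at which they reach it is the stable rank $\st(\Lambda)$. Schr\"oer \cite{S2} proved that the stable radical of a string algebra vanishes precisely in the domestic case.

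Gupta, Kuber and Sardar \cite{GKS} attached a bridge quiver to every string algebra and used it to define meta-torsion-free algebras. Their main theorem \cite[Theorem~4.3.2]{GKS} characterizes these, among non-domestic string algebras, by the property that the rank of each graph map between string modules is finite or $\infty$. They deduced that $\omega\leq\st(\Lambda)\leq\omega+2$ for such algebras. Their argument generates strings by paths in an extended bridge quiver, develops a calculus of terms and recursive systems, settles the meta-$\bigcup$-cyclic case, and then adapts that case. Later Srivastava, Sinha and Kuber \cite{SSK} proved $\st(\Lambda)<\omega^2$ for all special biserial algebras. They relate ranks to densities of intervals in two-dimensional hammock posets enlarged by band points, building on \cite{S1,SKSK}. Two ingredients of that work were simplified with automata in \cite{SK}.

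In this paper we prove the characterization (Theorem \ref{main}) and the bounds (Corollary \ref{bounds}) without these tools. Strings with a common start form a linear order, and each interval $[\xx,\yy]$ in it gives a graph map $f_{\xx,\yy}$. There are three steps.
\begin{enumerate}
\item An algebra is meta-torsion-free if and only if each infinite interval splits into two infinite intervals.
\item Between string modules, $\rad\omega$ is generated by the maps $f_{\xx,\yy}$ of infinite intervals. If all these intervals split, then each generator is a product of two generators and so lies in $\rad\infty$.
\item An infinite interval that does not split gives a map of rank $\omega$. This is seen by applying a functor $\ker b/\operatorname{im}a$, for two arrows $a,b$, which kills all band modules.
\end{enumerate}
The representation theory needed for the theorem is the Butler--Ringel description of the Auslander--Reiten quiver and Crawley-Boevey's basis of graph maps. For the upper bound on $\st(\Lambda)$ we add Krause's description of maps between band modules. No result of \cite{GKS,SKSK,SSK,SK} is assumed.

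Several ideas are borrowed. Reading ranks from intervals in hammocks is Schr\"oer's method \cite{S1,S2}, continued in \cite{SSK}. Repeated splitting is the mechanism of Prest's factorizable systems \cite{P}. Our functor is the simplest subquotient in the functorial filtrations of \cite{GP,BR}. Finding a band between two copies of a two-syllable word is an argument from \cite[\S3.1]{GKS}, and reachability between bands appears in \cite{SKSK}. The contribution here is the short route through (1)--(3).

Notation and the quoted results are collected in \S\ref{background}. Step (1) is carried out in \S\ref{bridgequiver}, and steps (2) and (3) in \S\ref{ranks}. We use the definition of a bridge as printed in \cite{GKS}; the example in \S\ref{reading} shows that its wording matters.

\section{Background}\label{background}

\subsection{Strings and bands}
Let $k$ be an algebraically closed field and let $\Lambda=kQ/\langle\rho\rangle$ be a \emph{string algebra}. Thus $\Lambda$ is finite dimensional, $\rho$ consists of paths of length at least two, at most two arrows start and at most two end at each vertex, and each arrow extends in at most one way on each side to a path of length two outside $\rho$.

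Arrows $a,b,\dots$ are \emph{direct syllables}, and their formal inverses $A,B,\dots$ are \emph{inverse syllables}. A \emph{string} is a walk $\uu=\alpha_n\cdots\alpha_1$, read from right to left, in which no syllable is next to its inverse and no subword or inverse of a subword lies in $\rho$. Its length is $|\uu|=n$ and its \emph{initial segments} are the words $\alpha_j\cdots\alpha_1$, $0\leq j\leq n$. At each vertex $v$ there are two mutually inverse strings $1_{(v,1)},1_{(v,-1)}$ of length zero.

As in \cite{BR}, give each syllable a sign $\sigma(\alpha)=\pm1$ so that
\begin{itemize}
\item distinct syllables with the same source, both direct or both inverse, have opposite signs;
\item $\sigma(\beta)=-\sigma(\alpha^{-1})$ whenever $\beta\alpha$ is a string.
\end{itemize}
Put $\sigma(\uu)=\sigma(\alpha_1)$ and $\sigma(1_{(v,i)})=-i$. The product $\uu1_{(v,i)}=\uu$ is defined when $\uu$ starts at $v$ and $\sigma(\uu)=-i$. Products $1_{(v,i)}\uu$ are defined by inversion.

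A word is \emph{mixed} if it has both a direct and an inverse syllable. Unmixed strings have bounded length. A \emph{cycle} is a word of positive length all of whose powers are strings, so it is mixed. A \emph{band} is a primitive cycle (one that is not a proper power) with inverse first syllable and direct last syllable. The cycles are exactly the powers of rotations, i.e.\ cyclic permutations, of bands.

\begin{rmk}[Gluing]\label{glue}
To see whether a word is a string, it suffices to inspect its unmixed subwords and its subwords of length two. Hence if $\xx\yy$ and $\yy\zz$ are strings and $\yy$ is mixed, then $\xx\yy\zz$ is a string. In particular, a mixed word whose square is a string is a cycle, and a cycle inside a string may be replaced by any of its positive powers.
\end{rmk}

\subsection{Modules and graph maps}
Modules are finite dimensional representations of $(Q,\rho)$. The \emph{string module} $\M(\uu)$ has a basis $\xi_0,\dots,\xi_n$. An arrow $a$ sends $\xi_{j-1}$ to $\xi_j$ if $\alpha_j=a$, sends $\xi_j$ to $\xi_{j-1}$ if $\alpha_j=A$, and kills the remaining basis vectors. We identify $\M(\uu)$ with $\M(\uu^{-1})$.

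Choose one band from each class under rotation and inversion. For such a band $\bb$ and a finite dimensional $k[T,T^{-1}]$-module $V$, the module $G_\bb(V)$ has a copy of $V$ at each position of the closed walk $\bb$. One syllable acts by $T$ and the others by the identity. It is a \emph{band module} if $V$ is indecomposable.

The displayed $\vv$ in a string $\xx\vv\yy$ is a \emph{factor substring} if each of $\xx$ and $\yy^{-1}$ has length zero or starts with a direct syllable. It is an \emph{image substring} if the same holds with ``inverse'' for ``direct''. A factor substring $\vv$ of $\ww$ and an image substring $\vv$ of $\uu^{\pm1}$ define a \emph{graph map} $\M(\ww)\to\M(\vv)\to\M(\uu)$ with \emph{associated string} $\vv$. It matches the basis vectors of the two copies of $\vv$ and kills the others. Intersecting substrings shows that a composite of graph maps is zero or a graph map.

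We quote the following results.
\begin{itemize}
\item[(R1)] \cite{BR} The indecomposable modules are the string modules and the band modules, and no module is of both kinds.
\item[(R2)] \cite{BR} The minimal left almost split map $\iota:M\to E$ of a string module $M$ has a direct sum of string modules as its target.
\item[(R3)] \cite{CB} The graph maps form a basis of $\mathrm{Hom}_\Lambda(M,N)$ for string modules $M,N$.
\item[(R4)] \cite{K} A map $G_\bb(V)\to G_{\bb'}(V')$ between band modules is the sum of a map factoring through a direct sum of string modules and, if $\bb=\bb'$, a map $G_\bb(\varphi)$ with $\varphi$ a $k[T,T^{-1}]$-homomorphism.
\end{itemize}

\subsection{Powers of the radical}
The ideal $\rad{}$ is generated by the non-isomorphisms between indecomposable modules, and $\rad n$ is its $n$th power; $\rad0$ consists of all maps. For a limit ordinal $\lambda$ put
\[
\rad\lambda=\bigcap_{\nu<\lambda}\rad\nu,\qquad \rad{\lambda+n}=(\rad\lambda)^{n+1}.
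\]
The intersection of all these ideals is $\rad\infty$. The \emph{rank} $\rk(f)$ is $\nu$ if $f\in\rad\nu\setminus\rad{\nu+1}$, and is $\infty$ if $f\in\rad\infty$. The least $\nu$ with $\rad\nu=\rad{\nu+1}$ is $\st(\Lambda)$.

The only invertible graph map of a string module to itself is the identity. So by (R3) the non-invertible graph maps span $\rad{}(M,N)$ for string modules $M,N$. In (R2), the map $\iota$ is radical and every radical map starting at $M$ factors through it.

\subsection{Hammocks}
The \emph{hammock} $H(v,i)$ is the set of strings $\xx$ for which $\xx1_{(v,i)}$ is defined. Each of them can be continued by at most one direct and at most one inverse syllable. Order $H(v,i)$ lexicographically, reading from the right, by the rule
\[
\text{direct syllable}\ <\ \text{end of the word}\ <\ \text{inverse syllable}.
\]
This is a linear order. By an \emph{interval} we mean a closed interval $[\xx,\yy]$ in a hammock.

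For $\xx\leq\yy$, the longest common initial segment is a factor substring of $\xx$ and an image substring of $\yy$. Let $f_{\xx,\yy}:\M(\xx)\to\M(\yy)$ be the resulting graph map. It is radical if $\xx<\yy$. For $\xx\leq\zz\leq\yy$, the common initial segment of $\xx,\yy$ is the shorter of those of $\xx,\zz$ and of $\zz,\yy$. Therefore
\begin{equation}\label{compose}
f_{\xx,\yy}=f_{\zz,\yy}f_{\xx,\zz}.
\end{equation}

\begin{lemma}\label{monotone}
Let $g:\M(\xx\vv\yy)\to\M(\xx'\vv\yy')$ be a graph map that sends each basis vector of the first displayed $\vv$ to the corresponding vector of the second. Then $\xx\vv\leq\xx'\vv$ and $(\vv\yy)^{-1}\leq(\vv\yy')^{-1}$. If both are equalities, then $g$ is the identity.
\end{lemma}
\begin{proof}
The associated string of $g$ is $\xx''\vv\yy''$, where $\xx''$ is an initial segment of both $\xx$ and $\xx'$. (If $|\vv|=0$, the signs ensure that the orientations agree.) After $\xx''$, the string $\xx$ ends or has a direct syllable, while $\xx'$ ends or has an inverse syllable. So $\xx\vv\leq\xx''\vv\leq\xx'\vv$, and $\xx\vv=\xx'\vv$ forces $\xx=\xx''=\xx'$. The other side follows by inversion.
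\end{proof}

The \emph{cone} $C(\zz)$ consists of all strings of the form $\xx\zz$. It is an interval: its endpoints are obtained by continuing $\zz$ with as many direct, respectively inverse, syllables as possible.

\begin{definition}
An interval $[\xx,\yy]$ \emph{splits} if $[\xx,\zz]$ and $[\zz,\yy]$ are both infinite for some $\zz\in[\xx,\yy]$. The algebra $\Lambda$ is \emph{branching} if every infinite cone contains two disjoint infinite cones.
\end{definition}

\begin{lemma}\label{split}
$\Lambda$ is branching if and only if every infinite interval splits.
\end{lemma}
\begin{proof}
Let $[\xx,\yy]$ be infinite. Infinitely many of its elements share an initial segment $\zz$ that is longer than both $\xx$ and $\yy$. The interval $C(\zz)$ meets $[\xx,\yy]$ and contains neither endpoint, so it lies strictly between them. Thus every infinite interval has an infinite cone in its interior. It follows that an interval splits exactly when it contains two disjoint infinite cones, and the lemma follows.
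\end{proof}

\section{The bridge quiver and branching}\label{bridgequiver}

This section is purely combinatorial. Its definitions of prime bands, bridges and meta-torsion-freeness are those of \cite{GKS}.

\subsection{Prime bands}
A band is \emph{prime} if no rotation of it is a product of two or more rotations of bands. Fix a set $\QB$ of prime bands, one from each rotation class.

For a string $\xx$ and a cycle $\cc$, write $\xx\reach\cc$ if $\cc\yy\xx$ is a string for some $\yy$. By Remark \ref{glue}, this relation persists if $\cc$ is replaced by a rotation or by a cycle contained in it. If $\xx$ is a cycle, it may be rotated too.

\begin{lemma}\label{findprime}
A string that contains a cycle contains a rotation of a prime band. If $C(\xx)$ is infinite, then $\xx\reach\bb$ for some $\bb\in\QB$.
\end{lemma}
\begin{proof}
A shortest cycle $\cc$ in the string is primitive. If a rotation of $\cc$ were a product of two or more cycles, rotating back would cut at most one factor, and $\cc$ would contain a shorter cycle. This proves the first claim.

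Since unmixed strings have bounded length, every sufficiently long string has a subword $\mm\yy\mm$ with $\mm$ mixed of length two. Gluing along $\mm$ shows that $\mm\yy$ is a cycle. Apply this and the first claim to a long $\zz$ with $\zz\xx\in C(\xx)$.
\end{proof}

\begin{lemma}\label{another}
If $\Lambda$ is branching and $\bb\in\QB$, then $\bb\reach\bb'$ for some $\bb'\in\QB\setminus\{\bb\}$.
\end{lemma}
\begin{proof}
Call a cycle $\dd$ \emph{new} if $\bb\reach\dd$ and $\dd$ is not a power of a rotation of $\bb$. We first find a new cycle. The cone $C(\bb)$ contains two disjoint infinite cones. So there is an infinite cone $C(\yy\bb)$ with $\yy$ not an initial segment of $\linf\bb=\cdots\bb\bb$. Lemma \ref{findprime} gives a string $\bb''\yy'\yy\bb$ with $\bb''\in\QB$. If $\bb''\neq\bb$, then $\bb''$ is new. Otherwise $\bb\yy'\yy$ is a cycle, by gluing along $\bb$. Were it a power of a rotation of $\bb$, its last $|\bb|$ syllables would make it a power of $\bb$, contrary to the choice of $\yy$. So it is new.

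A shortest new cycle $\dd$ is primitive, and it suffices to show that it is a rotation of a prime band. If not, then after rotation $\dd=\cc_r\cdots\cc_1$ with $r\geq2$ and each $\cc_j$ a primitive cycle. By minimality each $\cc_j$ is a rotation of $\bb$. As $\dd$ is primitive, two adjacent factors differ. They have the form $\qq\pp$ and $\pp\qq$ with $|\pp|,|\qq|>0$, so $\qq\pp\pp\qq$ is a subword of $\dd$. The word $\pp\qq\pp$ is also a string. Gluing these two strings alternately along the mixed words $\pp\qq$ and $\qq\pp$ shows that $\pp\pp\qq$ is a cycle. It is contained in $\dd$, and
\[
|\bb|<|\pp\pp\qq|<2|\bb|\leq|\dd|.
\]
Hence it is a shorter new cycle, a contradiction.
\end{proof}

\subsection{Bridges}
\begin{definition}\label{bridge}
Let $\bb_1,\bb_2\in\QB$. A \emph{link} $\bb_1\to\bb_2$ is a string $\uu$ such that $\bb_2\uu\bb_1$ is a string. A link containing no cycle is a \emph{weak bridge}. A weak bridge $\uu$ is a \emph{bridge} unless there are $\bb\in\QB$ and weak bridges $\uu_1:\bb_1\to\bb$, $\uu_2:\bb\to\bb_2$ satisfying one of the following:
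\begin{itemize}
\item[(i)] $\uu=\uu_2\uu_1$ with $|\uu_1|,|\uu_2|>0$;
\item[(ii)] $\uu=\uu_2'\uu_1'$ with $|\uu_1'|,|\uu_2'|>0$, where $\uu_1=\uu_1''\uu_1'$, $\uu_2=\uu_2'\uu_2''$ and $\bb=\uu_2''\uu_1''$.
\end{itemize}
A bridge of length zero from a band to itself is \emph{trivial}. The \emph{bridge quiver} has vertex set $\QB$ and the non-trivial bridges as arrows.
\end{definition}

Trivial bridges are likewise left out of directed paths in \cite[\S\S3.3, 4.3]{GKS}; otherwise every path could be extended indefinitely.

\begin{lemma}\label{paths}
If $\bb_1,\bb_2\in\QB$ are distinct and $\bb_1\reach\bb_2$, then the bridge quiver has a directed path from $\bb_1$ to $\bb_2$.
\end{lemma}
\begin{proof}
By induction on length, it is enough to replace any link $\uu:\bb_1\to\bb_2$ that is not a bridge by two shorter links $\bb_1\to\bb\to\bb_2$. Here $\bb_1=\bb_2$ is allowed, and trivial bridges are discarded at the end.

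Suppose that $\uu$ contains a cycle. By Lemma \ref{findprime}, $\uu=\uu_2\cc\uu_1$ with $\cc$ a rotation of some $\bb\in\QB$. If $\cc=\bb$, use $\uu_1$ and $\uu_2$. Otherwise $\cc=\qq\pp$ and $\bb=\pp\qq$ with $|\pp|,|\qq|>0$. Then $\bb_2\uu_2\cc^2\uu_1\bb_1=\bb_2(\uu_2\qq)\bb(\pp\uu_1)\bb_1$ is a string, and we use $\pp\uu_1$ and $\uu_2\qq$.

If $\uu$ is a weak bridge satisfying (i), use $\uu_1$ and $\uu_2$. In case (ii), the squares of $\uu_1''$ and $\uu_2''$ occur in the strings $\bb\uu_1$ and $\uu_2\bb$. Weak bridges contain no cycles, so neither $\uu_1''$ nor $\uu_2''$ is mixed. Since $\bb=\uu_2''\uu_1''$ is mixed, both have positive length, and one is direct and the other inverse. No relation can cross their junction. Hence
\[
\bb\uu_1'\bb_1=\uu_2''(\uu_1\bb_1)\quad\text{and}\quad\bb_2\uu_2'\bb=(\bb_2\uu_2)\uu_1''
\]
are strings, and we use $\uu_1'$ and $\uu_2'$.
\end{proof}

\subsection{Meta-torsion-free string algebras}
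\begin{definition}
$\Lambda$ is \emph{meta-torsion-free} if its bridge quiver has no connected component with just one vertex, and every finite directed path of positive length in it is part of a directed path indexed by $\mathbb Z$.
\end{definition}

\begin{proposition}\label{mtf}
$\Lambda$ is meta-torsion-free if and only if it is branching.
\end{proposition}
\begin{proof}
Let $\Lambda$ be meta-torsion-free. Each vertex of the bridge quiver meets an arrow, so it lies on a path indexed by $\mathbb Z$ and is the source of an arrow. Let $C(\zz)$ be infinite. Choose a string $\bb\yy\zz$ with $\bb\in\QB$ by Lemma \ref{findprime}, and an arrow $\uu:\bb\to\bb'$. By gluing, all initial segments of the infinite words
\[
\linf\bb\,\yy\zz\quad\text{and}\quad\linf{\bb'}\,\uu\bb\yy\zz
\]
are strings. If these words were equal, then $\linf{\bb'}\,\uu=\linf\bb$. Primitivity would give $\bb'=\bb$ and make $\uu$ a power of $\bb$. As $\uu$ contains no cycle, it would be trivial, which it is not. So the words differ, and sufficiently long initial segments of them define disjoint infinite cones in $C(\zz)$.

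Conversely, let $\Lambda$ be branching and $\bb\in\QB$. Lemmas \ref{another} and \ref{paths} give a directed path from $\bb$ to another vertex. Apply Lemma \ref{another} to the representative of the prime band $\bb^{-1}$ and invert the resulting string. This gives $\bb'\reach\bb$ for some $\bb'\in\QB\setminus\{\bb\}$, and hence a directed path to $\bb$ from another vertex. So every component has at least two vertices, and every path can be prolonged at both ends.
\end{proof}

\section{Ranks of graph maps}\label{ranks}

\subsection{Generators for $\rad\omega$ between string modules}
\begin{proposition}\label{generators}
Let $M,N$ be string modules. Every map in $\rad\omega(M,N)$ is a linear combination of maps that factor through some $f_{\xx,\yy}$ with $[\xx,\yy]$ infinite.
\end{proposition}
\begin{proof}
By (R2), $\rad{n+1}(M,N)=\rad n(E,N)\,\iota$, where $E$ is a direct sum of string modules and $\iota$ is radical. By induction, $\rad n(M,N)$ is therefore spanned by composites of $n$ non-invertible graph maps between string modules. Each composite is zero or an element of the basis (R3). Consequently a graph map $g$ that occurs in an element of $\rad\omega(M,N)$ is such a composite $g_n\cdots g_1$ for every $n$.

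Write $g:\M(\xx\vv\yy)\to\M(\xx'\vv\yy')$ with associated string $\vv$. No basis vector of $\vv$ is killed along the factorization. So, after orienting the intermediate strings suitably, we have
\[
g_j:\M(\xx_{j-1}\vv\yy_{j-1})\to\M(\xx_j\vv\yy_j),
\]
with each copy of $\vv$ carried to the next. By Lemma \ref{monotone}, the pairs $(\xx_j\vv,(\vv\yy_j)^{-1})$, $0\leq j\leq n$, form a strictly increasing chain in
\[
[\xx\vv,\xx'\vv]\times[(\vv\yy)^{-1},(\vv\yy')^{-1}].
\]
Since $n$ is arbitrary, one of the two intervals is infinite. Inverting all strings if necessary, we may assume that it is the first. Now $g$ is the composite
\[
\M(\xx\vv\yy)\twoheadrightarrow\M(\xx\vv)\xrightarrow{\,f_{\xx\vv,\xx'\vv}\,}\M(\xx'\vv)\hookrightarrow\M(\xx'\vv\yy').\qedhere
\]
\end{proof}

\subsection{A functor that kills band modules}
Fix a hammock $H=H(v,i)$. Let $b$ and $A$ be the direct and the inverse syllable with source $v$ and sign $i$. The sign rule shows that $ba$ is not a string, so $ba=0$ in $\Lambda$. Define a $k$-linear functor to vector spaces by
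\[
F(M)=\ker(b|_{M_v})/\operatorname{im}a,
\]
where a missing arrow is treated as a zero map.

A basis vector at $v$ of a string module cuts the string, or its inverse, as $\xx1_{(v,i)}\yy$. There are three possibilities: $\yy^{-1}$ starts with $b$, starts with $A$, or has length zero. The vectors of the first kind are mapped by $b$ to distinct basis vectors, and the others are killed by $b$. Those of the second kind span $\operatorname{im}a$. Hence $F(\M(\uu))$ has a basis
\[
\{e_\xx\mid\xx\in H\cap\{\uu,\uu^{-1}\}\},
\]
where $e_\xx$ is the class of the initial basis vector $\xi_0$ of $\M(\xx)$. The same computation applies to a band module, with copies of $V$ in place of basis vectors. There the third possibility never occurs, so \emph{$F$ vanishes on band modules}.

\begin{proposition}\label{rank}
Let $\xx\leq\yy$ in $H$. If $[\xx,\yy]$ has exactly $n+1$ elements, then $\rk(f_{\xx,\yy})=n$. If it is infinite and does not split, then $\rk(f_{\xx,\yy})=\omega$.
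\end{proposition}
\begin{proof}
The lower bounds follow from \eqref{compose}. For the upper bounds, say that $h:\M(\xx)\to\M(\yy)$ \emph{joins} $\xx$ to $\yy$ if $e_\yy$ has non-zero coefficient in $F(h)e_\xx$. The map $f_{\xx,\yy}$ does so. For arbitrary $\xx,\yy\in H$ we have the following.
\begin{itemize}
\item If a linear combination joins $\xx$ to $\yy$, so does one of its terms.
\item A radical map can join $\xx$ to $\yy$ only if $\xx<\yy$. For a non-invertible graph map this is Lemma \ref{monotone} with $\vv=1_{(v,i)}$, and such maps span the radical.
\item Suppose that a composite $h_2h_1$ through an indecomposable module $X$ joins $\xx$ to $\yy$. Then $F(X)\neq0$, so $X$ is a string module by (R1). Expanding in the basis of $F(X)$, we find $\zz\in H$ with $X=\M(\zz)$ such that $h_1$ joins $\xx$ to $\zz$ and $h_2$ joins $\zz$ to $\yy$.
\end{itemize}
Thus a map in $\rad m$ can join $\xx$ to $\yy$ only if $[\xx,\yy]$ has more than $m$ elements. Hence a map in $\rad\omega$ can do so only if $[\xx,\yy]$ is infinite, and a map in $\rad{\omega+1}=(\rad\omega)^2$ only if $[\xx,\yy]$ splits.
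\end{proof}

\subsection{The dichotomy and the stable rank}
The equivalence of (1) and (2) below is \cite[Theorem~4.3.2]{GKS}. The hypothesis made there that $\Lambda$ is non-domestic is not needed.

\begin{theorem}\label{main}
For a string algebra $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is meta-torsion-free.
\item Every graph map between string modules has finite rank or rank $\infty$.
\item Every infinite interval splits.
\item $\rad\omega(M,N)=\rad\infty(M,N)$ for all string modules $M,N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{split} and Proposition \ref{mtf} give (1)$\iff$(3). The implication (4)$\implies$(2) is immediate, and Proposition \ref{rank} gives (2)$\implies$(3).

Assume (3), and let $\mathcal S$ be the set of maps $f_{\xx,\yy}$ with $[\xx,\yy]$ infinite. These maps are radical. By \eqref{compose} each is a product of two members of $\mathcal S$, and hence of any positive number of members. So $\mathcal S\subseteq\rad n$ for all finite $n$, and $\mathcal S\subseteq\rad\lambda$ implies $\mathcal S\subseteq(\rad\lambda)^{n+1}$. Transfinite induction gives $\mathcal S\subseteq\rad\infty$, and (4) follows from Proposition \ref{generators}.
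\end{proof}

To pass from string modules to all modules we need one more observation.

\begin{lemma}\label{throughstrings}
Every map in $\rad\omega$ between indecomposable modules factors through a direct sum of string modules.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal of maps with such a factorization. Only a map $f:G_\bb(V)\to G_{\bb'}(V')$ between band modules needs attention. Put $n=\dim V+\dim V'$ and write $f$ as a sum of composites of $n$ radical maps between indecomposables. By (R4), each composite either lies in $\mathcal I$ or is congruent modulo $\mathcal I$ to $G_\bb(\varphi_n\cdots\varphi_1)$, where the $\varphi_j$ are maps between Jordan blocks with a common eigenvalue $\mu$. No $\varphi_j$ is invertible, because maps in $\mathcal I$ between band modules are radical.

Put $t=T-\mu$, and give a non-zero homomorphism $k[t]/(t^r)\to k[t]/(t^s)$, $1\mapsto t^j$, the degree $2j+r-s$. Degrees add in non-zero composites and are at most $r+s-2$. Non-isomorphisms are linear combinations of maps of positive degree. Thus $\varphi_n\cdots\varphi_1=0$, and $f\in\mathcal I$.
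\end{proof}

\begin{corollary}[{\cite[Corollary~4.3.3]{GKS}}]\label{bounds}
If $\Lambda$ is meta-torsion-free and has a band, then $\omega\leq\st(\Lambda)\leq\omega+2$.
\end{corollary}
\begin{proof}
The ideal $\rad{\omega+2}$ is generated by composites $f_3f_2f_1$ of maps in $\rad\omega$ between indecomposables. By Lemma \ref{throughstrings}, $f_1=h_1g_1$ and $f_3=h_3g_3$ factor through direct sums of string modules. Theorem \ref{main}(4) gives $g_3f_2h_1\in\rad\infty$. Hence $\rad{\omega+2}=\rad\infty$.

Since there is a band, some hammock is infinite. It has a least element, and each element $\xx$ other than the greatest has an immediate successor. Indeed, if some $B\xx$ is a string, the successor is $\min C(B\xx)$. Otherwise $\xx=\yy a\xx'$ with $\yy$ free of direct syllables, and the successor is $\xx'$. So there are intervals of every finite positive size. By Proposition \ref{rank} every finite rank occurs, whence $\st(\Lambda)\geq\omega$.
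\end{proof}

\subsection{On the definition of a bridge}\label{reading}
In Definition \ref{bridge}(ii) the condition $\bb=\uu_2''\uu_1''$ is an equality of words, as printed in \cite[Definition~3.2.1]{GKS}. One might instead read it up to rotation. The implication (1)$\implies$(2) of Theorem \ref{main} and Corollary \ref{bounds} remain valid under that reading, since their proofs use only that arrows are non-trivial weak bridges. The converse implication, however, becomes false.

\begin{example}
Take the quiver with arrows
\begin{gather*}
a,b:1\to2,\quad c:3\to1,\quad d:4\to1,\quad e:3\to5,\quad f:4\to5,\\
g:6\to3,\quad h:7\to4,\quad m:6\to8,\quad n:7\to8,
\end{gather*}
and $\rho=\{ac,bd,eg,fh\}$. Up to inversion, the strings are all the walks in the syllables $a,B,C,d,e,F,G,h,m,N$. Every long walk passes through the vertex $1$, where it can go on in two ways. So the algebra is non-domestic and branching, and it satisfies (2).

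Represent the prime bands by $\bb_1=aB$, $\bb_2=eCdF$, $\bb_3=mGCdhN$ and their inverses. The only non-trivial weak bridges from $\bb_1$ are $eCB$ and $mGCB$. If rotations are allowed in (ii), the first is excluded by $\bb=\bb_3$, $\uu_1=mGCB$, $\uu_2=eCdhN$, and the second by $\bb=\bb_2$, $\uu_1=eCB$, $\uu_2=mGCdF$. No arrow would then leave $\bb_1$, so (1) would fail.
\end{example}

\end{document}
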